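\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Ss}{\mathsf S}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Total mean curvature and isoperimetry]{Total mean curvature and isoperimetry in asymptotically flat $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the total mean curvature among convex domains of prescribed large volume in an asymptotically flat $3$-manifold of positive mass. For every decay rate $\tau>1/2$ we foliate a neighborhood of infinity by strictly stable critical spheres, and under the Regge-Teitelboim conditions we identify their center with the Hamiltonian center of mass. If the metric decays as $o(r^{-2/3})$ and its odd part as $o(r^{-1})$, we prove that the leaves are the unique global minimizers. This confirms the volume case of a conjecture of S.~Almaraz and L.~L.~de Lima, which was posed under Schwarzschild asymptotics. The result is sharp: it fails if either $o$ is replaced by $O$, or if convexity is weakened to mean convexity. We also show that the area case of the conjecture fails in Schwarzschild space itself.
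\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ADM mass and the center of mass of an asymptotically flat $3$-manifold are defined by flux integrals, but they can also be read off from the solutions of geometric variational problems. The model case is that of least area for a given volume. If the mass is positive, a neighborhood of infinity is foliated by stable constant mean curvature spheres whose center is the Hamiltonian center of mass \cite{HY,Ye,Hu,Ne,EK}, and the leaves are the only large isoperimetric surfaces \cite{EM,CESY,Yu}. Under mild assumptions on the scalar curvature, this theory covers all decay rates $\tau>1/2$.

Almaraz and de Lima \cite{AL} carried these results over to asymptotically half-Schwarzschild manifolds. They also introduced two further isoperimetric problems, in which the total mean curvature is minimized for a given volume or for a given area. For each problem, \cite[Theorem 2.18]{AL} asserts that an asymptotically Schwarzschild manifold satisfying the Regge-Teitelboim conditions is foliated near infinity by strictly stable critical spheres. The center of the foliation is identified with the center of mass under an additional decay assumption, and the authors ask whether that assumption is needed. They conjecture that the leaves are global minimizers among suitably convex competitors \cite[Remarks 2.19 and 2.20]{AL}. In Euclidean space this is the content of Minkowski's inequalities, which hold for convex bodies \cite{Sc} and even for mean convex domains \cite{GL,To,LL}. In the asymptotically flat setting, a related foliation by spheres of constant harmonic mean curvature is constructed in \cite{GLS}, and a weighted inequality holds in Schwarzschild space \cite{BHW}. We know of no earlier global result for the two problems of \cite{AL}.

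Here we settle these questions. For the volume constraint we construct the foliation for all $\tau>1/2$, without Schwarzschild asymptotics or parity conditions, and we show that the Regge-Teitelboim conditions suffice to identify its center (Theorem \ref{thm:fol}). Our main result is that the leaves are the unique global minimizers among convex domains, provided the metric decays faster than $r^{-2/3}$ and is asymptotically even in a weak sense (Theorem \ref{thm:main}). No sign is imposed on the scalar curvature. None of the three hypotheses (decay, parity, convexity) can be relaxed (Theorem \ref{thm:sharp}). For the area constraint the answer is negative: Schwarzschild space contains no strictly stable critical surface (Theorem \ref{thm:area}).

The threshold $2/3$ does not occur in the classical isoperimetric problem. It comes from convex surfaces that pass close to the origin. A sphere of radius $\rho$ at distance $L$ from the origin remains convex when it is bent by a slope of order $L/\rho$ over a disk of radius $L$. This raises the Euclidean Minkowski deficit by about $L^4/\rho^3$, whereas the ambient curvature may lower the total mean curvature by about $L^{2-\tau}/\rho$. At $L=\rho^{3/4}$ the cost is bounded and the gain is of order $\rho^{(2-3\tau)/4}$. Most of our work consists in showing that nothing worse can happen.

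Several of our tools are borrowed. The construction of the leaves is a variant of the reduction method of \cite{Ye,Hu,EK}, and the identity (\ref{ball}) appears in \cite[Proposition 2.1]{Yu} and, in differentiated form, in \cite{EK}. Expansions about the round sphere go back to Fuglede \cite{Fu}. For the total mean curvature, and for the role of the cubic term, see \cite{Gl,VW}. The estimate of the mean width by plane sections is classical for convex bodies and is developed much further in \cite{To}.

Section \ref{sec:stat} contains the precise statements. The foliation is constructed in Section \ref{sec:fol}, its global minimizing property is proved in Section \ref{sec:glob}, and the counterexamples are given in Section \ref{sec:ex}. Two appendices contain the estimates for radial graphs on which the arguments rest.

\section{Preliminaries and statements of the results}\label{sec:stat}

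For a tensor $f$ defined near infinity in $\R^3$ and $r=|x|$, we write $f=O_k(r^{-\tau})$ if $\partial^if=O(r^{-\tau-i})$ for $0\le i\le k$, and similarly for $o_k$. We put $f^{\odd}(x)=(f(x)-f(-x))/2$, componentwise.

\begin{definition}
A smooth, complete, connected $3$-manifold $(M,g)$ is \emph{asymptotically flat} if the complement of a compact set carries coordinates $x\in\{r>1\}$ in which
\[
e:=g-\delta=O_3(r^{-\tau}),\qquad \mathsf R_g=O_1(r^{-3-\sigma}),\qquad \tau>\tfrac12,\quad\sigma>0,
\]
where $\mathsf R_g$ is the scalar curvature. It satisfies the \emph{Regge-Teitelboim} (RT) conditions if moreover $e^{\odd}=O_2(r^{-1-\tau})$ and $\mathsf R_g^{\odd}=O(r^{-4-\sigma})$.
\end{definition}

The manifold is \emph{asymptotically Schwarzschild} if $e=2mr^{-1}\delta+O_3(r^{-2})$, in which case $\mathsf R_g=O_1(r^{-4})$ automatically. Let
\[
\mathbb U(f,e)=f(\dv e-d\tr e)-e(\nabla f,\cdot)+(\tr e)\,df,
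\]
with Euclidean operators. The mass $m$ is defined by the requirement that $16\pi m$ be the limit of the flux of $\mathbb U(1,e)$ through large coordinate spheres. Under the RT conditions, and if $m\neq0$, the center of mass $\mathcal C$ is defined likewise, $16\pi m\,\mathcal C_i$ being the limit of the flux of $\mathbb U(x_i,e)$.

A \emph{domain} is a compact connected $3$-dimensional submanifold $\Omega\subset M$ with $C^2$ boundary, which may be disconnected. Let $\nu$ be the outward unit normal, $W=\nabla\nu$, $H=\tr W$, $K=\det W$ and $\Pi=HI-W$. The domain is \emph{convex} if $W\ge0$. We write $V(\Omega)$ for its volume and set
\[
\M(\Omega)=\int_{\partial\Omega}H\,dS,\qquad R(\Omega)=\Big(\frac{3V(\Omega)}{4\pi}\Big)^{1/3},\qquad \D(\Omega)=\M(\Omega)-8\pi R(\Omega).
\]
Thus $\D\ge0$ for convex domains in $\R^3$. Under a variation with normal speed $f$,
\begin{equation}\label{first}
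\frac{d}{dt}\M=2\int_{\partial\Omega}\widetilde Kf\,dS,\qquad \widetilde K=K-\frac12{\rm Ric}_g(\nu,\nu);
\end{equation}
see \cite[Appendix B]{AL}. The critical surfaces therefore satisfy $\widetilde K={\rm const}$ under the volume constraint and $\widetilde K=\gamma H$, with $\gamma$ constant, under the area constraint. A critical surface is \emph{strictly stable} if the second variation of $\M$ is positive for every variation that respects the constraint and has $f\not\equiv0$.

\begin{theorem}\label{thm:fol}
Let $(M,g)$ be asymptotically flat with $m>0$. There is a smooth family of convex domains $\Omega_\rho$, $\rho>\rho_0$, whose boundaries foliate a neighborhood of infinity and are strictly stable spheres with $\widetilde K=\rho^{-2}$. Moreover,
\begin{equation}\label{leafdef}
\lim_{\rho\to\infty}\D(\Omega_\rho)=-12\pi m.
\end{equation}
If the RT conditions hold, the Euclidean barycenter of $\partial\Omega_\rho$ converges to $\mathcal C$.
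\end{theorem}

In particular, the additional decay assumption discussed in \cite[Remark 2.19]{AL} is not needed for the volume constraint. We now state the main result.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be asymptotically flat with $m>0$, and assume that
\begin{align}
e&=o_2(r^{-2/3}),\label{decay}\\
e^{\odd}&=o_1(r^{-1}).\label{parity}
\end{align}
Then, for all large $\rho$, every convex domain $\Omega\ne\Omega_\rho$ with $V(\Omega)=V(\Omega_\rho)$ satisfies
\[
\M(\Omega)>\M(\Omega_\rho).
\]
If only {\rm(\ref{decay})} is assumed, the same holds for the convex domains whose boundary is disjoint from a certain fixed compact set.
\end{theorem}

The theorem applies to every asymptotically Schwarzschild manifold of positive mass, so it proves the volume case of the conjecture in \cite[Remark 2.20]{AL}. It also applies whenever the RT conditions hold with $\tau>2/3$. Together with (\ref{leafdef}), it shows that the least total mean curvature of a convex domain of volume $V$ is
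\[
8\pi(3V/4\pi)^{1/3}-12\pi m+o(1)\qquad\text{as }V\to\infty.
\]
For coordinate balls this expansion is equivalent to the first formula in \cite[Theorem 2.9]{AL}. We also obtain a counterpart, for the total mean curvature, of the theorems on free boundary hemispheres in \cite[Theorems 2.27 and 2.28]{AL}.

\begin{corollary}\label{cor:half}
Let $(M,g)$ be as in Theorem \ref{thm:main}, and suppose that it is the double of a manifold $M_+$ with non-compact boundary, the reflection being $x_3\mapsto-x_3$ near infinity. Then the surfaces $\partial\Omega_\rho\cap M_+$ are free boundary hemispheres foliating a neighborhood of infinity in $M_+$. For large $\rho$, the region $\Omega_\rho\cap M_+$ is the unique minimizer of the total mean curvature among connected regions of the same volume whose relative boundary is convex and meets $\partial M_+$ orthogonally.
\end{corollary}

\begin{proof}
By uniqueness, $\Omega_\rho$ is invariant under the reflection. The double of a competitor is a convex domain in $M$.
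\end{proof}

Next we show that the hypotheses of Theorem \ref{thm:main} are sharp.

\begin{theorem}\label{thm:sharp}
For each item below there are an asymptotically flat metric on $\R^3$ with $m>0$ and domains $\Omega_j$ with $V(\Omega_j)\to\infty$ and $\limsup_j\D(\Omega_j)<-12\pi m$. Thus $\Omega_j$ has less total mean curvature than the leaf enclosing the same volume.
\begin{enumerate}
\item[(a)] $e=O_3(r^{-2/3})$, $e^{\odd}=0$ and $\mathsf R_g\ge0$; the $\Omega_j$ are convex, and each compact set lies in all but finitely many of them.
\item[(b)] $e=O_3(r^{-1})$; the $\Omega_j$ are convex.
\item[(c)] $g$ is the Schwarzschild metric outside a compact set; the $\Omega_j$ are star-shaped with $H>0$.
\end{enumerate}
\end{theorem}

Finally we turn to the area constraint.

\begin{theorem}\label{thm:area}
In the exterior region of Schwarzschild space with $m>0$, no closed connected surface with $\widetilde K=\gamma H$ is strictly stable for the area constraint. The centered spheres are critical, but they are not even local minimizers.
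\end{theorem}

\begin{remark}
The part of \cite[Theorem 2.18]{AL} that concerns the area constraint, whose proof is only sketched there, therefore cannot hold as stated, and neither can the corresponding case of the conjecture. For that problem the mass does not influence the position of a large sphere to first order. The same degeneracy occurs for area-constrained Willmore spheres \cite{EKW}.
\end{remark}

\begin{remark}
Three questions remain open. We do not know whether (\ref{parity}) can be replaced by $\mathsf R_g\ge0$, nor whether Theorem \ref{thm:main} extends to mean convex domains that contain a fixed large compact set. Also, the boundary in Corollary \ref{cor:half} is totally geodesic. For a general boundary, (\ref{first}) acquires a boundary integral involving the second fundamental form of $\partial M_+$, so a different boundary condition would be needed.
\end{remark}

\section{The foliation: the proof of Theorem \ref{thm:fol}}\label{sec:fol}

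We may assume that $\tau<1$ and $\sigma\le2\tau-1$. We put $\epsilon=\rho^{-\tau}$, so that $\epsilon^2\le\rho^{-1-\sigma}$. Bars denote Euclidean quantities. Extend $e$ to $\R^3$ so that $\delta+e$ is a metric. For the domains in this section, this changes $V$ by a fixed constant, which plays no role. Let $\Ss=\partial_i\partial_je_{ij}-\Delta e_{ii}$ be the linearized scalar curvature. We have
\begin{equation}\label{divU}
\dv\mathbb U(f,e)=f\Ss-e\cdot(\nabla^2f-(\Delta f)\delta),
\end{equation}
and hence
\begin{equation}\label{S}
\Ss=\mathsf R_g+O_1(r^{-2-2\tau})=O_1(r^{-3-\sigma}),\qquad\int_{\R^3}\Ss=16\pi m.
\end{equation}
We work with $\Phi_\rho=\M-2\rho^{-2}V$, whose critical points satisfy $\widetilde K=\rho^{-2}$. For any domain and any $\rho>0$,
\begin{equation}\label{young}
\D=\Phi_\rho-\frac{16\pi}3\rho+\frac{8\pi}{3\rho^2}(R-\rho)^2(R+2\rho).
\end{equation}

The form $H\,dS$ is linear in $(\bar W,\partial e)$, with coefficients that are smooth in $(e,\bar\nu)$. By the standard formula for the variation of $H$ under a change of metric, its part of first order in $e$ is $\frac12(\bar\Pi\cdot e-\mathbb U(1,e)(\bar\nu))\,d\bar S$, up to a tangential divergence. Therefore
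\begin{equation}\label{expand}
\begin{split}
\Phi_\rho(\Omega)={}&\bar\Phi_\rho(\Omega)+\Big[\frac12\int_{\partial\Omega}\bar\Pi\cdot e-\frac1{\rho^2}\int_\Omega\tr e\Big]\\
&+\Big[-\frac12\int_\Omega\Ss+\int_{\partial\Omega}(q_1\cdot\bar W+q_2\cdot\partial e)+\frac1{\rho^2}\int_\Omega q_3\Big].
\end{split}
\end{equation}
Here the measures are Euclidean, and $q_1(e,\bar\nu)$, $q_2(e,\bar\nu)$, $q_3(e)$ are universal smooth functions with $q_1,q_3=O(|e|^2)$ and $q_2=O(|e|)$.

For $\xi\in\R^3$ and a small function $u$ on the unit sphere $S^2$, let $\Omega(\xi,u)$ be the domain bounded by $\{\xi+(1+u(\omega))\omega:\omega\in S^2\}$. We set
\[
F(\xi,u)=\rho^{-1}\Phi_\rho(\rho\,\Omega(\xi,u))=F_0(u)+F_1(\xi,u)+F_2(\xi,u),
\]
where the three summands correspond to the three terms in (\ref{expand}). In the variable $y=x/\rho$, the functionals $F_1$ and $F_2$ depend on $\rho$ only through $e_\rho(y)=e(\rho y)$. The usual formula for the mean curvature of a radial graph gives
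\begin{align}
F_0(u)&=\int_{S^2}\Big(2(1+u)-\frac23(1+u)^3+\frac{\nabla^2u(\nabla u,\nabla u)+(1+u)|\nabla u|^2}{(1+u)^2+|\nabla u|^2}\Big)\notag\\
&=\frac{16\pi}3+\int_{S^2}(|\nabla u|^2-2u^2)+T(u)+F_0^*(u).\label{F0}
\end{align}
Here $T(u)=\int\nabla^2u(\nabla u,\nabla u)$, and $F_0^*(u)=\int(A\cdot\nabla^2u+B)$ with $A$ and $B$ vanishing to third order in $(u,\nabla u)$. Taking $f=|x-\rho\xi|^2-\rho^2$ in (\ref{divU}), we find that
\begin{equation}\label{ball}
F_1(\xi,0)=-\frac1{4\rho}\int_{\R^3}\big(1-|x/\rho-\xi|^2\big)_+\Ss\,dx .
\end{equation}
For $|\xi|\le3/4$, we may differentiate this and use (\ref{S}) to obtain
\begin{equation}\label{F1}
\partial_\xi^iF_1(\xi,0)=-\frac{4\pi m}\rho\,\partial_\xi^i(1-|\xi|^2)+O(\rho^{-1-\sigma}),\qquad i=0,1,2.
\end{equation}

Let $\X$ be the space of functions on $S^2$ orthogonal to the first spherical harmonics, and let $\|\cdot\|$ be the $H^1$ norm. In Appendix \ref{app:A} we define functionals of \emph{type} $(k,\kappa)$. Roughly, their coefficients are $O(\kappa)$ in $C^k$, and Lemma \ref{lem:type} bounds their derivatives up to order $k$. For $|\xi|\le3/4$ and $\|u\|_{C^1}\le\eta\le1/8$, the definitions and (\ref{S}) give the following table:
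\begin{equation}\label{types}
\begin{array}{c|cccc}
\text{functional}&F_0^*&F_1,\ \partial_\xi F_1&\partial_\xi^2F_1&F_2\\ \hline
\text{type}&(2,\eta)&(2,\epsilon)&(1,\epsilon)&(2,\rho^{-1-\sigma})
\end{array}
\end{equation}
Fix a H\"older exponent $\alpha\in(0,1)$ and a large constant $C_0$, and let
\[
\mathcal N=\{(\xi,u):|\xi|\le1/2,\ u\in\X,\ \|u\|_{C^{2,\alpha}}\le C_0\epsilon\}.
\]

\begin{lemma}\label{lem:hess}
On $\mathcal N$ we have $\partial_\xi F=8\pi m\rho^{-1}\xi+O(\rho^{-1-\sigma})$. Moreover, for $\zeta=(a,f)$ and $\zeta'=(a',f')$ in $\R^3\times\X$,
\begin{equation}\label{hess}
\begin{split}
D^2F[\zeta,\zeta']={}&2\int_{S^2}(\nabla f\cdot\nabla f'-2ff')+\frac{8\pi m}\rho\,a\cdot a'\\
&+O\big(\epsilon(\|f\|\|f'\|+|a|\|f'\|+|a'|\|f\|)+\rho^{-1-\sigma}|a||a'|\big).
\end{split}
\end{equation}
If $f^*$ is obtained from $f$ by reversing the sign of its mean value and $\zeta^*=(a,f^*)$, then for large $\rho$,
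\begin{equation}\label{infsup}
D^2F[\zeta,\zeta^*]\ge c\,(\|f\|^2+\rho^{-1}|a|^2).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{types}) and Lemma \ref{lem:type}, we have $\partial^i_\xi F_1(\xi,u)=\partial^i_\xi F_1(\xi,0)+O(\epsilon^2)$ for $i\le2$. Integration by parts gives
\begin{equation}\label{D2T}
\tfrac12D^2T(u)[f,f]=\int_{S^2}\big(\nabla^2u(\nabla f,\nabla f)-(\Delta u)|\nabla f|^2\big).
\end{equation}
The first two claims now follow from (\ref{F0}), (\ref{F1}) and (\ref{types}). The third follows from (\ref{hess}), since $\epsilon^2=o(\rho^{-1})$ and the nonzero eigenvalues of $-\Delta$ on $\X$ are at least $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
On the boundary of $\rho\,\Omega(\xi,u)$, with $(\xi,u)\in\mathcal N$, we have
\[
\rho^2\widetilde K-1=-(\Delta+2)u+Q(\xi,u),\qquad\|Q\|_{C^{0,\alpha}}\le C(\epsilon+\|u\|^2_{C^{2,\alpha}}).
\]
Let $P$ be the orthogonal projection onto $\X$. If $C_0$ and then $\rho$ are large, the map
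\[
(\xi,u)\mapsto\Big(\xi-\frac\rho{8\pi m}\partial_\xi F(\xi,u),\ (\Delta+2)^{-1}PQ(\xi,u)\Big)
\]
sends $\mathcal N$ into its interior, and its first component is $O(\rho^{-\sigma})$. In the $C^{2,\alpha/2}$ topology the map is continuous and $\mathcal N$ is compact and convex. Schauder's theorem yields a fixed point $(\xi_\rho,u_\rho)$. At this point $\rho^2\widetilde K-1=b\cdot\omega$ for some $b\in\R^3$, and $\partial_\xi F=0$. Applying (\ref{first}) to the translation by $b$, we get $\int(b\cdot\omega)\,g(b,\nu)\,dS=0$, which forces $b=0$. Hence $\Omega_\rho=\rho\,\Omega(\xi_\rho,u_\rho)$ is convex and has $\widetilde K=\rho^{-2}$. Its boundary is smooth by elliptic regularity.

Every normal speed comes from a unique pair $(a,f)\in\R^3\times\X$. If the variation preserves volume, then $|\int f|\le C\epsilon(\|f\|+|a|)$, and (\ref{hess}) gives strict stability. Also, $F_0=16\pi/3+O(\epsilon^2)$, whereas $\rho F_1\to-4\pi m$ and $\rho F_2\to-8\pi m$. Since $R(\Omega_\rho)=\rho(1+O(\epsilon))$, the limit (\ref{leafdef}) follows from (\ref{young}).

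We now show that the surfaces foliate. Integrating (\ref{infsup}) along segments, we see that $F$ has only one critical point in $\mathcal N$. By (\ref{infsup}) again, the Jacobi operator is injective, and being elliptic and self-adjoint it is invertible. So $(\xi_\rho,u_\rho)$ is smooth in $\rho$. Denote $\rho\,\partial_\rho$ by a dot. Since $\dot e_\rho=y\cdot\partial e_\rho$, the functionals $\dot F_1$ and $\partial_\xi\dot F_1$ have type $(1,\epsilon)$, and $\dot F_2$ has type $(1,\rho^{-1-\sigma})$. Moreover, (\ref{ball}) and $\xi_\rho=O(\rho^{-\sigma})$ give $\partial_\xi\dot F_1(\xi_\rho,0)=O(\rho^{-1-\sigma})$. Hence
\[
|D^2F[(\dot\xi,\dot u),(a,f)]|=|D\dot F[(a,f)]|\le C(\epsilon\|f\|+\rho^{-1-\sigma}|a|).
\]
By (\ref{infsup}), $\|\dot u\|^2+\rho^{-1}|\dot\xi|^2\le C\rho^{-1-\sigma}$. Differentiating $\rho^2\widetilde K=1$, we get a uniformly elliptic linear equation for $\dot u$, with bounded coefficients, H\"older continuous leading coefficients and right-hand side $O(\epsilon)$. The $W^{2,2}$ estimate shows that $\dot u\to0$ uniformly. Thus the velocity of $\partial\Omega_\rho$ is $\omega+o(1)$, and the surfaces foliate a neighborhood of infinity.

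Finally, assume the RT conditions. Then $\Ss^{\odd}=O(r^{-4-\sigma})$, and $\int x\,\Ss^{\odd}=16\pi m\,\mathcal C$ by (\ref{divU}). Let $\check F$ be the functional of the metric $\delta+e(-x)$. Write $(\xi,u)=(\xi_\rho,u_\rho)$ and $\check u(\omega)=u(-\omega)$. Then $(-\xi,\check u)\in\mathcal N$ is critical for $\check F$. The difference $F_1-\check F_1$ and its $\xi$-derivative have type $(1,\epsilon/\rho)$, and $F_2-\check F_2$ has type $(1,\rho^{-2-\sigma})$. Using (\ref{ball}) for $2e^{\odd}$, we obtain
\[
D\check F(\xi,u)[(a,f)]=D(\check F-F)(\xi,u)[(a,f)]=\frac{16\pi m}{\rho^2}\,\mathcal C\cdot a+O\Big(\frac\epsilon\rho\|f\|+\rho^{-2-\sigma}|a|\Big).
\]
The left-hand side is also the average of $D^2\check F[(2\xi,u-\check u),(a,f)]$ over the segment from $(-\xi,\check u)$ to $(\xi,u)$. Testing with $(0,(u-\check u)^*)$ and then with $(a,0)$, we get from (\ref{hess}) that
\[
\|u-\check u\|\le C\epsilon(|\xi|+\rho^{-1}),\qquad|\rho\xi-\mathcal C|\le C\rho^{-\sigma}(\rho|\xi|+1).
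\]
Hence $\rho\xi\to\mathcal C$. Since $u\in\X$, the barycenter of $\partial\Omega_\rho$ differs from $\rho\xi$ by $O(\rho\epsilon\|u-\check u\|)=O(\epsilon^2)$.
\end{proof}

Stability only compares a leaf with surfaces that are close to it in $C^2$. Convexity allows us to replace $C^2$ by $C^1$, and to let the center move by a definite fraction of the radius.

\begin{proposition}\label{prop:loc}
There are $\eta,c>0$ such that the following holds for large $\rho$. If $\Omega=\rho\,\Omega(\xi,u)$ is convex, $|\xi|\le3/4$, $u\in\X$, $\|u\|_{C^1}\le\eta$ and $V(\Omega)=V(\Omega_\rho)$, then
\[
\M(\Omega)-\M(\Omega_\rho)\ge c\,\big(\rho\|u-u_\rho\|^2+|\xi-\xi_\rho|^2\big).
\]
\end{proposition}

\begin{proof}
Let $a=\xi-\xi_\rho$ and $f=u-u_\rho$, and take $\rho$ so large that $\epsilon\le\eta$. Convexity gives $\bar W\ge-C|\partial e|$. By (\ref{semi}), $\nabla^2f\le1+C\eta$, so Lemma \ref{lem:semi} yields
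\[
T(f)\ge-\frac{1+C\eta}3\int|\nabla f|^2,\quad\int|\nabla^2f|\le C,\quad\int(f^2+|\nabla f|^2)|\nabla^2f|\le C\|f\|^2.
\]
Since $DF(\xi_\rho,u_\rho)=0$, the difference $F(\xi,u)-F(\xi_\rho,u_\rho)$ is the sum of the second order Taylor remainders of $F_0$, $F_1$ and $F_2$. By (\ref{D2T}), (\ref{types}) and Lemma \ref{lem:type}, the remainder of $F_0$ is at least
\[
\int(|\nabla f|^2-2f^2)+T(f)-C\eta\|f\|^2\ge\int\Big(\frac23|\nabla f|^2-2f^2\Big)-C\eta\|f\|^2 .
\]
Along the segment, $\partial_\xi^2F_1=8\pi m\rho^{-1}I+O(\rho^{-1-\sigma}+\epsilon\|f\|)$. As $|a|\le2$, the other two remainders add up to
\[
4\pi m\rho^{-1}|a|^2+O\big(\rho^{-1-\sigma}|a|^2+\epsilon|a|\|f\|+\epsilon\|f\|^2\big).
\]
The volume constraint gives $|\int f|\le C(\eta\|f\|+\epsilon|a|)$. Finally, for $f\in\X$,
\begin{equation}\label{gap}
\int\Big(\frac23|\nabla f|^2-2f^2\Big)\ge\frac27\|f\|^2-C\Big(\int f\Big)^2 .
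\end{equation}
The result follows if $\eta$ is small and $\rho$ is large.
\end{proof}

\section{Large convex minimizers: the proof of Theorem \ref{thm:main}}\label{sec:glob}

Competitors that are far from centered are handled by the next estimate, which is proved in Appendix \ref{app:B}. It is uniform in the distance from the surface to the origin.

\begin{proposition}\label{prop:off}
There are absolute constants $\eta_0,C>0$ with the following property. Let $\eta\le\eta_0$ and $\rho\ge C$, and let $\delta+e$ be a metric on $\R^3$ with
\[
|e|+(1+r)|\partial e|\le\eta(1+r)^{-2/3}.
\]
Let $\Omega=\rho\,\Omega(\xi,u)$, where $|\xi|\ge1/2$, $u\in\X$, $\int u=0$ and $\|u\|_{C^1}\le\eta$. If $\bar W\ge-\eta(1+r)^{-5/3}$ on $\partial\Omega$, then
\[
\D(\Omega)\ge-\frac12\int_\Omega\Ss\,dx-\frac14\int_{\R^3}\big(1-|x/\rho-\xi|^2\big)_+\Ss\,dx-C\eta.
\]
\end{proposition}

Suppose that Theorem \ref{thm:main} is false. Then there are $\rho_j\to\infty$ and convex domains $\Omega_j\ne\Omega_{\rho_j}$ with $V(\Omega_j)=V(\Omega_{\rho_j})$ and $\M(\Omega_j)\le\M(\Omega_{\rho_j})$. If it is the last assertion that fails, we may also assume that $\partial\Omega_j$ leaves every compact set. By (\ref{first}), both $V$ and $\M$ increase strictly along the foliation. Adding to $\Omega_j$ the bounded components of its complement therefore produces another counterexample, so we may assume that $M\setminus\Omega_j$ is connected.

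We drop the index $j$, pass to subsequences freely, and write $\Sigma=\partial\Omega$. Then
\begin{equation}\label{contra}
\limsup\D(\Omega)\le-12\pi m,\qquad\M(\Omega)\le(8\pi+o(1))\rho.
\end{equation}
We write $B_s\subset M$ for the compact region bounded by $\{r=s\}$, and $B_s(p)$ for an open Euclidean ball.

We need two consequences of convexity. First, let $s$ be large and let $\Gamma$ be a union of components of $\Sigma\setminus B_s$. For a nondecreasing cutoff $\phi$ vanishing on $B_s$, the field $X=\phi(r)\nabla r$ has $\dv_\Sigma X\ge\phi/2r$. The first variation formula for area gives
\begin{equation}\label{area}
\int_\Gamma r^{-1}dS\le4\int_\Gamma H\,dS.
\end{equation}

Second, given a small angle $\alpha>0$, there is $s_1=s_1(\alpha)$ with the following property. Call a pair $(q,x)$ \emph{admissible} if $|q|,|x|>s_1$ and the angle between $q$ and $x$ is less than $\pi-\alpha$. Then $q$ and $x$ are joined by a geodesic $c_{q,x}$, depending continuously on the pair, whose tangents make an angle of at most $\alpha$ with $x-q$. Indeed, if $|q|\le|x|$, the point of the chord at distance $\lambda$ from $q$ has $r\ge c_\alpha(|q|+\lambda)$. Write the geodesic as the chord plus a correction $w(\lambda)$ vanishing at both ends. In the norm $\sup|w'|$, the geodesic equation becomes a fixed point problem for a map whose size and Lipschitz constant are $O(|q|^{-\tau})$.

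\begin{lemma}\label{lem:cont}
Let $Z$ be a connected set of admissible pairs of interior points of $\Omega$ that contains a pair $(x,x)$. If $(q,x)\in\overline Z$ is admissible and $q\in\Sigma$, then $\bar\nu(q)\cdot(x-q)\le\alpha|x-q|$.
\end{lemma}

\begin{proof}
Near $\Sigma$, the distance $d$ to $\Sigma$ satisfies $(d\circ c)''\le C\,d\circ c$ along any geodesic $c$ in $\Omega$, because $W\ge0$. So a geodesic in $\Omega$ with interior endpoints cannot touch $\Sigma$. The set of pairs in $Z$ for which $c_{q,x}$ lies in the interior of $\Omega$ is thus open, closed and nonempty. For the pair in the statement it follows that $c_{q,x}\subset\Omega$, so its initial tangent does not point outward.
\end{proof}

\begin{lemma}\label{lem:round}
There are points $p$ and numbers $\mu\to0$, with $\mu\rho\to\infty$, such that
\[
Y:=B_{(1-\mu)\rho}(p)\cap\{r>\mu\rho\}\ \subset\ \Omega\cap\{r>1\}\ \subset\ B_{(1+\mu)\rho}(p).
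\]
\end{lemma}

\begin{proof}
Let $s=\sqrt\rho$. Let $\mathcal K$ be the Euclidean convex hull of $\Omega\setminus B_s$, to which we first add the ball $\{r\le s\}$ if $\Omega$ meets $B_s$. Fix a unit vector $n$. As $\Omega$ is connected, almost every plane $\{n\cdot x=\lambda\}$ with $|\lambda|>s$ that meets $\mathcal K$ cuts $\Sigma$ transversally, and one of the curves of intersection has total curvature $2\pi$. Let $\bar W_+$ be the positive part of $\bar W$, and let $t_n$ be a unit tangent vector to $\Sigma$ orthogonal to $n$. By Meusnier's theorem and the co-area formula, the width $b(n)$ of $\mathcal K$ in the direction $n$ satisfies
\[
2\pi(b(n)-2s)\le\int_{\Sigma\setminus B_s}\bar W_+(t_n,t_n)\,d\bar S.
\]
The average of the integrand over $n$ is $\frac12\tr\bar W_+$. Since $W\ge0$, we have $\tr\bar W_+\le(1+o(1))H+C|\partial e|$. By (\ref{contra}) and (\ref{area}), the mean width of $\mathcal K$ is at most $(2+o(1))\rho$. Its volume is at least $(4\pi/3-o(1))\rho^3$. By Urysohn's inequality with its equality case, and Blaschke's selection theorem \cite{Sc}, there are points $p$ with $\mathcal K\subset B_{(1+o(1))\rho}(p)$. The domain $\Omega$ fills this ball up to a volume $o(\rho^3)$.

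Now let $\phi=\min\{1,\log_+(r/s)/\log(\rho/s)\}$ and $X=\phi\,(x-p)/\rho$. On $\Sigma\setminus B_s$ we have $|X|\le1+o(1)$ and $\dv_\Sigma X\ge2\phi/\rho-o(1)/r$. The first variation formula and (\ref{area}) give
\[
\int_\Sigma\phi\,dS\le(4\pi+o(1))\rho^2.
\]
By lower semicontinuity of the perimeter, all of this area is used up near $\partial B_\rho(p)$. Hence $\Sigma\cap B'$ has area $o(\rho^2)$ whenever $B'$ is a ball of radius a fixed multiple of $\rho$ whose concentric double lies in $B_\rho(p)\setminus\{0\}$. By the relative isoperimetric inequality in $B'$, some component $U$ of $B'\cap{\rm int}\,\Omega$ occupies more than $9/10$ of $B'$. If $\partial U$ met $\frac12B'$, then Lemma \ref{lem:cont} with $Z=U\times U$ would confine $U$ to a fraction $27/32+O(\alpha)$ of $B'$. This is impossible for small $\alpha$, so $\frac12B'\subset\Omega$. A diagonal argument provides $\mu$.
\end{proof}

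Let $\Omega'$ be the component of ${\rm int}\,\Omega\setminus B_{s_1}$ that contains $Y$, and let $\Sigma'=\partial\Omega'\setminus B_{s_1}\subset\Sigma$.

\begin{lemma}\label{lem:normal}
For large $j$ we have $\bar\nu(q)\cdot(q-p)\ge(1-C\alpha)\rho$ at every $q\in\Sigma'$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $q\in\Omega'\cup\Sigma'$, let $Y_q$ be the set of $x\in Y$ such that $(q,x)$ is admissible. The rays from the origin meet $Y$ in intervals, and their directions form a spherical cap or the whole sphere. Removing another cap leaves a connected set, so $Y_q$ is connected. If $|p|\ge2\rho$, then $Y_q=Y$. Otherwise $Y\setminus Y_q$ lies within distance $3\alpha\rho$ of a line. In both cases every point of $\overline{B_\rho(p)}$ is within distance $C\alpha\rho$ of $Y_q$. The open set $Z=\{(q,x):q\in\Omega',\,x\in Y_q\}$ has a connected base and nonempty connected fibers, so it is connected. We conclude by applying Lemma \ref{lem:cont} with $x$ close to $p+\rho\bar\nu(q)$.
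\end{proof}

Fix $\alpha$ so small that $\bar\nu(q)$ makes an angle of less than $10^{-2}$ with $q-p$ on $\Sigma'$. Then a ray from $p$ that misses $B_{s_1}$ leaves $\Omega'$ exactly once and does not return. Let $\Sigma_*$ be the component of $\Sigma'$ through which the ray pointing away from the origin leaves $\Omega'$. We may assume that $|p|/\rho\to\beta\in[0,\infty]$, and that $\inf_{\Sigma_*}r$ either diverges or stays bounded.

Fix a smooth cutoff $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[3/2,\infty)$. For large $s$, let $\hat e=\chi(2r/s)e$, regarded as a tensor on $\R^3$, and let hats refer to the metric $\delta+\hat e$. Then $\hat\Ss$ is integrable and $\int\hat\Ss=16\pi m$. We write $\varepsilon_s$ for any quantity such that $\limsup_j|\varepsilon_s|\to0$ as $s\to\infty$. By (\ref{decay}), $\hat e$ satisfies the hypothesis of Proposition \ref{prop:off} with $\eta=\varepsilon_s$.

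We shall normalize radial graphs as follows. Suppose that a surface is the boundary of $\rho\,\Omega(\xi,u)$, with $u$ small in $C^1$ and $u=o(1)$ uniformly. Moving $\xi$ by a small vector $a$ changes $\frac3{4\pi}\int u\,\omega$ by $-a$, up to an error $o(1)+O(|a|^2)$. By Brouwer's theorem, we may move $\xi$ by $o(1)$ so that $u\in\X$. If we wish, we may also change $\rho$ by a factor $1+o(1)$ so that $\int u=0$.

\subsection*{Case 1: $\inf_{\Sigma_*}r\to\infty$}
Then $\Sigma_*$ is closed. Being transversal to the rays from $p$, it is a radial graph. Since $\Omega$ and its complement are connected, $\Sigma=\Sigma_*$. We may now apply Lemma \ref{lem:normal} with arbitrarily small $\alpha$, so $\Omega=\rho\,\Omega(\xi,u)$ with $\|u\|_{C^1}\to0$ and $|\xi|\to\beta$.

If $\beta<3/5$, Proposition \ref{prop:loc} gives $\Omega=\Omega_\rho$, a contradiction. If $\beta\ge3/5$, we use Proposition \ref{prop:off}. Here $\D(\Omega)=\hat\D(\Omega)+o(1)$, and $\int_\Omega\hat\Ss$ tends to $0$ or to $16\pi m$. By dominated convergence,
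\[
\D(\Omega)\ge-8\pi m-4\pi m(1-\beta^2)_+-\varepsilon_s .
\]
For large $s$ this contradicts (\ref{contra}). We have not used (\ref{parity}), so the last assertion of the theorem is proved.

\subsection*{Case 2: $\inf_{\Sigma_*}r$ is bounded}
Then $\beta=1$ by Lemma \ref{lem:round}. Rotate the coordinates so that $p$ lies on the negative $x_3$-axis, and write $x=(x',x_3)$ and $t=|x'|$. In the region $r\le\rho/10$, the normal of $\Sigma'$ is close to vertical. Hence, for $s_1<t\le\rho/20$, the domain $\Omega'$ is there the region below a graph $x_3=v(x')$, with $|\nabla v|\le1/4$. This graph lies in $\Sigma_*$. The value $v(2s_1,0)$ is bounded. Otherwise the graph would continue over the disk $t\le s_1$ without meeting $B_{s_1}$, and we would be in Case 1.

We first estimate $v$. Lemma \ref{lem:normal}, with smaller and smaller $\alpha$, shows that $\sup_{t=s}|\nabla v|=\varepsilon_s$. Convexity and (\ref{decay}) give $\nabla^2v\le o(t^{-5/3})$. Given $x'$, consider the two lines through it that make an angle of $\pi/4$ with the radial direction. They stay at distance at least $t/\sqrt2$ from the axis. Integrate the bound on $\nabla^2v$ along each of them, in both directions, up to a circle $t=t_1$. Letting $j\to\infty$ and then $t_1\to\infty$, we obtain
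\begin{equation}\label{v}
|\nabla v|\le o(t^{-2/3})+o_j(1),\qquad|v|\le o(t^{1/3})+o_j(1),
\end{equation}
where $o_j(1)\to0$ locally uniformly in $x'$ as $j\to\infty$. Now apply $W\ge0$ to the curve $t\mapsto(t\theta,v(t\theta))$, where $\theta$ is a horizontal unit vector. By (\ref{v}),
\[
\partial_t^2v\le-\theta^A\theta^B\big(\partial_Ae_{B3}-\tfrac12\partial_3e_{AB}\big)(t\theta,0)+O(t^{-7/3})+o_j(1).
\]
When we average over $\theta$, the even part of $e$ drops out. By (\ref{parity}), the circular mean $\langle v\rangle$ satisfies $\langle v\rangle''\le o(t^{-2})+o_j(1)$. Integrating from $2s$ to $t_1$ as before, we find that
\begin{equation}\label{flux}
s\,\langle v\rangle'(2s)\ge-\varepsilon_s.
\end{equation}

Next we remove the core. Replace the part of $\Sigma_*$ lying in $\{t\le2s,\ r\le\rho/10\}$ by the graph of $\tilde v=\chi(t/s)v$ over the whole disk $t\le2s$. Let $\widetilde\Omega\subset\R^3$ be the domain bounded by the resulting surface. On this disk,
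\[
|\tilde v|\le\varepsilon_ss^{1/3},\qquad|\nabla\tilde v|\le\varepsilon_ss^{-2/3},\qquad\nabla^2\tilde v\le\varepsilon_ss^{-5/3},
\]
and consequently $\int|\nabla^2\tilde v|\le Cs^{1/3}$. The total mean curvature of the new cap in the metric $\delta+\hat e$ is therefore
\[
-\int_{t\le2s}\Big(\Delta\tilde v+\big(\partial_A\hat e_{A3}-\tfrac12\partial_3\hat e_{AA}\big)(x',0)\Big)dx'+O(s^{-1/3}).
\]
By (\ref{flux}) and (\ref{parity}), this is at most $\varepsilon_s$. Since $H\ge0$ on the part that we discarded, $\hat\M(\widetilde\Omega)\le\int_{\Sigma'}H\,dS+\varepsilon_s$.

Let $\Omega''$ be the union of the other components of ${\rm int}\,\Omega\setminus B_{s_1}$, and let $\Sigma''=\Sigma\setminus(\Sigma'\cup B_{s_1})$. By Lemma \ref{lem:round}, $V(\Omega'')=o(\rho^3)$. The relative isoperimetric inequality outside a ball and (\ref{area}) give
\[
V(\Omega'')\le o(\rho)\,{\rm area}(\Sigma'')\le o(\rho^2)\int_{\Sigma''}H\,dS.
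\]
Also, $\Omega'\setminus\widetilde\Omega$ lies in the cylinder $t\le2s$, so $V(\Omega)\le\hat V(\widetilde\Omega)+V(\Omega'')+Cs^2\rho$. Altogether,
\begin{equation}\label{compare}
\D(\Omega)\ge\hat\D(\widetilde\Omega)-\varepsilon_s.
\end{equation}

By Lemma \ref{lem:normal}, convexity and the bounds on $\tilde v$, Proposition \ref{prop:off} applies to $\widetilde\Omega$ with $\eta=\varepsilon_s$. Since $|\xi|\to1$, the second integral in that proposition tends to $0$. Consider the first. The region $r\ge4s$ contributes $O(s^{-\sigma})$. In the ball $r\le4s$ we have $\hat\Ss=O(s^{-8/3})$, and $\widetilde\Omega$ differs from the lower half-ball by a volume $O(s^{7/3})$. On the half-ball, the even part of $\hat\Ss$ integrates to $8\pi m+O(s^{-\sigma})$. The odd part integrates to $\varepsilon_s$, by the divergence theorem and (\ref{parity}). Thus $\int_{\widetilde\Omega}\hat\Ss=8\pi m+\varepsilon_s$, and (\ref{compare}) gives
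\[
\D(\Omega)\ge-4\pi m-\varepsilon_s.
\]
This contradicts (\ref{contra}) and completes the proof of Theorem \ref{thm:main}.

\section{The counterexamples: the proofs of Theorems \ref{thm:sharp} and \ref{thm:area}}\label{sec:ex}

In all three parts of Theorem \ref{thm:sharp} we shall have $R(\Omega)=\rho+O(\rho^{1/3})$. By (\ref{young}), this gives $\D=\Phi_\rho-16\pi\rho/3+o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Fix $m>0$ and a nonzero smooth function $\phi(x')$, compactly supported in the unit disk, with $|\nabla^2\phi|\le1/2$. For a large constant $A$, choose a smooth odd function $\theta$, supported in $\{1/2<r<4\}$, with $\partial_3\theta(x',1)=-A\,\partial_1\partial_2\phi(x')$. Let $k$ be the symmetric tensor whose only nonzero entries are $k_{12}=k_{21}=\partial_3\theta$ and $k_{13}=k_{31}=-\partial_2\theta$. Then $k$ is even and trace-free, and $\partial_i\partial_jk_{ij}=0$. Put
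\[
g=w^4g',\qquad g'=\delta+\sum_{j\ge1}L_j^{-2/3}k(x/L_j),\qquad L_{j+1}=L_j^2 .
\]
Here $w$ is a positive radial superharmonic function on $\R^3$ that equals $1+m/2r-Br^{-4/3}$ for large $r$. The linearized scalar curvature of $g'$ vanishes, so $\mathsf R_{g'}=O_1(r^{-10/3})$, with a constant depending only on $k$. Far out, $-\Delta w=\frac49Br^{-10/3}$. If $B$ and then $L_1$ are large, it follows that $\mathsf R_g=w^{-5}(-8\Delta_{g'}w+\mathsf R_{g'}w)\ge0$. The metric $g$ is even and asymptotically flat, with $e=O_3(r^{-2/3})$ and mass $m$.

Let $L=L_j$, $\rho=L^{4/3}$ and $\ell=L/\rho$. Take the ball of radius $\rho$ whose highest point is $(0,0,L)$, and add $L\ell\,\phi(x'/L)$ to the height function of its upper hemisphere. Call the result $\Omega_j$. Its boundary has $\bar W\ge1/3\rho$ and $|\partial e|\le CL^{-5/3}=o(1/\rho)$, so $\Omega_j$ is convex.

We evaluate the terms in (\ref{expand}). As a radial graph, $\partial\Omega_j$ is given by a function $u$ supported in a disk of radius $O(\ell)$, with $|\nabla^2u|\le C$. By (\ref{F0}), $\bar\Phi_\rho\le16\pi\rho/3+C_1$, where $C_1$ does not depend on $A$. The second bracket tends to $-8\pi m$. For the unperturbed ball, the first bracket tends to $0$ by (\ref{ball}). The perturbation changes $\bar\Pi\,d\bar S$ by $-\rho^{-1}({\rm cof}\,\nabla^2\phi+O(\ell))\,dx'$. Since $\rho^{-1}L^2L^{-2/3}=1$, it changes the first bracket by
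\[
-\frac12\int_{\R^2}{\rm cof}\,\nabla^2\phi\cdot k(x',1)\,dx'+o(1)=-A\int_{\R^2}(\partial_1\partial_2\phi)^2+o(1).
\]
Thus $\limsup\D(\Omega_j)\le C_1-A\int(\partial_1\partial_2\phi)^2$, which is less than $-12\pi m$ for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
We use the conical solutions of the linearized constraint equation from \cite{MT}. Let $\psi$ be a smooth function on $S^2$ that vanishes near the equator, with integral $32\pi m$ over the lower hemisphere and $-16\pi m$ over the upper one. For a large fixed $s$, put
\[
e=\chi(r/s)\,\frac{\psi(\omega)}r\Big(\omega\otimes\omega-\frac12\delta\Big),\qquad\omega=\frac xr .
\]
For $r\ge2s$ we have $\mathbb U(1,e)=\psi\,r^{-2}\omega$, which is divergence-free. Hence $\Ss$ has compact support, the mass is $m$, and $\int_{x_3<0}\Ss=32\pi m$. Let $\Omega$ be the ball of radius $\rho$ centered at $(0,0,-\rho)$. Its boundary meets the support of $e$ only where $r\ge c\rho$, so $\Omega$ is convex for large $\rho$. By (\ref{expand}) and (\ref{ball}), $\D(\Omega)\to-16\pi m$.
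\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
A rotationally symmetric graph $x_3=v(t)$ with $v'=-\tan\vartheta$ has $\bar H=t^{-1}(t\sin\vartheta)'$. Let $a(t)=1-(1+t^2)^{-1/4}$, and let $\Sigma_\infty$ be the entire graph with $v(0)=0$ and $\sin\vartheta=a/t$. Then $0\le\vartheta\le\pi/6$ and $\bar H=\frac12(1+t^2)^{-5/4}$. In particular, $I=\int_{\Sigma_\infty}\bar H$ is finite. Let $\Omega$ be the domain bounded by the graph over $t\le\rho$ with $v(0)=0$ and
\[
\sin\vartheta=\frac t\rho+\big(1-\chi(t\rho^{-3/4})\big)\frac{a(t)}t,
\]
together with a lower hemisphere of radius $\rho$. For large $\rho$, it is star-shaped about the center of that hemisphere, and its Euclidean volume is $4\pi\rho^3/3+O(\rho^{3/2})$. On its boundary,
\[
\bar H\ge c\big((1+r)^{-5/2}+\rho^{-1}\big),\qquad|x\cdot\bar\nu|\le C\big(\log(2+r)+r^2/\rho\big).
\]
On the graph, $\bar H\,d\bar S=2\pi\sec\vartheta\;d(t\sin\vartheta)$. Write $\sec\vartheta=1+(\sec\vartheta-1)$ and compare with the round sphere. The first summand gives the same integral for both surfaces, and we obtain
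\[
\bar\M(\Omega)=8\pi\rho+\int_{\Sigma_\infty}\bar H(1-\cos\vartheta)+o(1)\le8\pi\rho+I/7+o(1).
\]

Choose a compactly supported cutoff $0\le\varphi\le1$ with $\int_{\Sigma_\infty}\varphi\bar H\ge I/2$. Choose a compactly supported function $w_1>-1/2$ with $w_1=0$ and $\partial_{\bar\nu}w_1=-\varphi\bar H/4$ on $\Sigma_\infty$. Let $w_0=(1+m/2r)^2$ for $r\ge1$, extended so that $w_0-1=O(m)$ in $C^1$. For $g=w^2\delta$ with $w=w_0+w_1$, we have $H\,dS=(w\bar H+2\partial_{\bar\nu}w)\,d\bar S$. As $\rho\to\infty$, $\partial\Omega$ converges smoothly to $\Sigma_\infty$ on compact sets. The bounds above give $|\partial_{\bar\nu}w_0|\le Cm\bar H$, so $H>0$ if $m$ is small and $\rho$ is large. They also show that $w_0$ changes $\M$ and $R$ by $O(m)$. Therefore
\[
\limsup\D(\Omega)\le I/7-I/4+Cm,
\]
which is less than $-12\pi m$ for small $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
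Rotations preserve both $\M$ and the area. If the surface is not invariant under all of them, some rotation gives a nontrivial admissible variation with zero second variation. It remains to consider the centered spheres.

Write the metric as $N^{-2}d\mathsf r^2+\mathsf r^2g_{S^2}$, where $N^2=1-2m/\mathsf r$. The sphere of area radius $\mathsf r$ has $W=\Pi=(N/\mathsf r)I$ and ${\rm Ric}_g(\nu,\nu)=-2m/\mathsf r^3$. Hence
\[
2\widetilde K=\frac2{\mathsf r^2}-\frac{2m}{\mathsf r^3},\qquad H=\frac{2N}{\mathsf r},\qquad2\gamma=\frac{1-m/\mathsf r}{\mathsf rN}.
\]
The second variation is given by the linearization of $2\widetilde K-2\gamma H$ at fixed $\gamma$. Its principal part is $-(2N/\mathsf r-2\gamma)\Delta$, where $\Delta$ is the Laplacian of the sphere. By symmetry, the rest is multiplication by a constant, which we find by applying $N\partial_{\mathsf r}$ to $\widetilde K$ and $H$. On the first spherical harmonics, which preserve the area to first order, the eigenvalue is
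\[
\Big(\frac{2N}{\mathsf r}-2\gamma\Big)\frac2{\mathsf r^2}+N\Big(\frac{6m}{\mathsf r^4}-\frac4{\mathsf r^3}\Big)-2\gamma\Big(\frac{6m}{\mathsf r^3}-\frac2{\mathsf r^2}\Big)=-\frac{6m^2}{\mathsf r^5N}<0.\qedhere
\]
\end{proof}

\appendix

\section{Functionals of radial graphs}\label{app:A}

Let $|\xi|\le3/4$ and $\|u\|_{C^1}\le\eta\le1/8$, and let $k\in\{1,2\}$. A functional of $(\xi,u)$ has \emph{type} $(k,\kappa)$ if it is a sum of terms
\[
\int_{S^2}(A\cdot\nabla^2u+B)\qquad\text{and}\qquad\int_{\Omega(\xi,u)}\phi\,dy .
\]
Here $A$ and $B$ are functions of $(\omega,\xi,u,\nabla u)$ whose $C^k$ norm over the range considered is $O(\kappa)$, and the $C^{k-1}$ norm of $\phi$ on $\{1/8\le|y|\le2\}$ is $O(\kappa)$. Since $\bar W\,d\bar S$ is affine in $\nabla^2u$, all the terms in (\ref{expand}) have this form. For $\zeta=(a,f)$, we put $[\zeta]=|a|+|f|+|\nabla f|$.

\begin{lemma}\label{lem:type}
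If $G$ has type $(k,\kappa)$, then for $1\le i\le k$,
\[
|D^iG(\xi,u)[\zeta,\dots,\zeta]|\le C\kappa\int_{S^2}[\zeta]^i(1+|\nabla^2u|).
\]
\end{lemma}

\begin{proof}
The first derivative of a volume term is
\[
\int_{S^2}\phi\,(1+u)\,(a+f\omega)\cdot\big((1+u)\omega-\nabla u\big),
\]
and both bounds for it follow at once. For a surface term, only the expressions containing $\nabla^2f$ need attention. These are $A\cdot\nabla^2f$ when $i=1$, and the products of $\nabla^2f$ with $a$, $f$ or $\nabla f$ and a first derivative of $A$ when $i=2$. Each is handled by one integration by parts. For the product with $\nabla f$ we use the identity
\[
2f_lf_{;jh}=(f_lf_j)_{;h}+(f_lf_h)_{;j}-(f_jf_h)_{;l}.
\]
Differentiating a coefficient along $S^2$ costs at most a factor $C(1+|\nabla^2u|)$.
\end{proof}

By polarization, the lemma also bounds mixed second derivatives.

The second fundamental form of $\partial\Omega(\xi,u)$ is a positive multiple of
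\[
(1+u)^2g_{S^2}+2\,du\otimes du-(1+u)\nabla^2u.
\]
Hence, if $\|u\|_{C^1}\le\eta$ and $\bar W\ge-\kappa$ on $\partial\Omega(\xi,u)$ for some function $\kappa\ge0$, then
\begin{equation}\label{semi}
\nabla^2u\le1+C(\eta+\kappa).
\end{equation}

\begin{lemma}\label{lem:semi}
If $|u|\le1$ and $\nabla^2u\le h$ on $S^2$ for some function $h\ge1$, then $|\nabla^2u|\le4h-\Delta u$,
\[
T(u)\ge-\frac13\int h|\nabla u|^2,\qquad\int(u^2+|\nabla u|^2)|\nabla^2u|\le C\int h\,(u^2+|\nabla u|^2).
\]
\end{lemma}

\begin{proof}
The first claim is clear from the eigenvalues. Integration by parts gives $\int(\Delta u)|\nabla u|^2=-2T(u)$. Therefore
\[
3T(u)=-\int\big((\Delta u)g_{S^2}-\nabla^2u\big)(\nabla u,\nabla u).
\]
The tensor in parentheses has the same eigenvalues as $\nabla^2u$, which proves the second claim. For the third, use the first claim, together with $-\int(\Delta u)|\nabla u|^2=2T(u)\le2\int h|\nabla u|^2$ and $-\int u^2\Delta u=2\int u|\nabla u|^2$.
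\end{proof}

\section{The proof of Proposition \ref{prop:off}}\label{app:B}

Let $\ell=\rho^{-1/4}$. For $\omega\in S^2$, let $d(\omega)$ be $\ell^4$ plus the distance from $\omega$ to $-\xi/|\xi|$. We introduce the weights
\[
w_0=\ell^{8/3}d^{-2/3},\qquad w_1=\ell^{8/3}d^{-5/3},\qquad w=\min\{w_0,w_1^2\}.
\]
At a point $y=\xi+\lambda\omega$ with $\lambda\ge1/2$ we have $|y|+\ell^4\ge c\,d(\omega)$. So at such points
\[
|e_\rho|\le C\eta w_0,\qquad|\partial e_\rho|\le C\eta w_1,
\]
and (\ref{semi}) gives $\nabla^2u\le h:=1+C\eta(1+w_1)$. Note that $w=w_0$ exactly where $d\le\ell$. Direct computation shows that $w_0^2\le Cw$, $|\nabla w|\le Cw_1$, $\|w_1\|_{L^{8/7}}\le C$, and
\begin{equation}\label{weights}
\int(w+w_0w_1)\le C\ell^4,\qquad\int_{d\le\ell}w_1\le C\ell^3,\qquad\int_{d\ge\ell}w_1^2\le C\ell^4.
\end{equation}
Put $E=\ell^4+\|u\|^2$. We shall bound all the error terms by $C\eta E$.

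We begin with a pointwise bound on the slope. Fix $\omega$, and let $\gamma$ be a unit speed great circle leaving $\omega$ at an angle of at most $\pi/4$ from $-\nabla u(\omega)$. Since $(u\circ\gamma)''\le h$, for $\ell\le\lambda\le2\ell$ we have
\[
|\nabla u(\omega)|/\sqrt2\le|\nabla u(\gamma(\lambda))|+C\ell+C\int_0^{2\ell}w_1\circ\gamma .
\]
Average over $\lambda$ and over the initial direction. The last term becomes at most the Riesz potential $C\int w_1(\omega')\,{\rm dist}(\omega,\omega')^{-1}d\omega'$, which is bounded by $Cw_0(\omega)$. Thus
\[
|\nabla u|\le C\big(\ell+\ell^{-1}\|u\|+w_0\big).
\]
Using this where $d\le\ell$, and the Cauchy-Schwarz inequality where $d\ge\ell$, we deduce from (\ref{weights}) that
\begin{equation}\label{key}
\int w_1|\nabla u|\le C(\ell^4+\ell^2\|u\|)\le CE.
\end{equation}
Since $|\nabla u|\le1$ and $H^1\subset L^{16}$, it follows that $\int w_1(u^2+|\nabla u|^2)\le CE$. By Lemma \ref{lem:semi}, we also have $\int w|\nabla^2u|\le4\int wh+\int|\nabla w||\nabla u|$. These facts and the last claim of that lemma give
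\begin{equation}\label{key2}
\int\big(w+u^2+|\nabla u|^2\big)(1+|\nabla^2u|)\le CE.
\end{equation}

We now estimate $F_0$, $F_1$ and $F_2$. By (\ref{F0}), Lemma \ref{lem:semi}, (\ref{gap}) and (\ref{key2}),
\[
F_0(u)\ge\frac{16\pi}3+\frac27\|u\|^2-C\eta E.
\]

The surface part of $F_1$ is $\int(A\cdot\nabla^2u+B)$, where $A$ and $B$ are linear in $e_\rho(\xi+(1+u)\omega)$, with coefficients that are smooth in $(\omega,u,\nabla u)$. Let $A_0(\omega)$ and $B_0(\omega)$ be their values for $u\equiv0$. Then $|\nabla A_0|\le C\eta w_1$ and
\begin{align*}
|A-A_0|+|B-B_0|&\le C\eta\big(\min\{w_0,w_1|u|\}+w_0(|u|+|\nabla u|)\big)\\
&\le C\eta\big(w+u^2+|\nabla u|^2\big).
\end{align*}
We integrate $A_0\cdot\nabla^2u$ by parts and use (\ref{key}), and we apply (\ref{key2}) to the remaining terms. The volume part of $F_1$ differs from its value at $u\equiv0$ by at most $C\eta\int w_0|u|$. Hence
\[
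|F_1(\xi,u)-F_1(\xi,0)|\le C\eta E.
\]

Finally, by (\ref{weights}) and (\ref{key2}), the terms of $F_2$ that contain $q_1$, $q_2$ and $q_3$ are bounded by
\[
C\eta^2\int\big(w_0^2(1+|\nabla^2u|)+w_0w_1\big)+C\eta^2\ell^{16/3}\le C\eta E.
\]
If $\eta_0$ is small, the term $\frac27\|u\|^2$ absorbs $C\eta\|u\|^2$. Multiplying by $\rho=\ell^{-4}$, we arrive at
\[
\Phi_\rho(\Omega)\ge\frac{16\pi}3\rho+\rho F_1(\xi,0)-\frac12\int_\Omega\Ss-C\eta.
\]
The proposition follows from (\ref{young}) and (\ref{ball}).

\end{document}
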